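\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\title{\bf Limit Formulas for Besov Seminorms and Nonlocal Perimeters without Integrability or Boundedness Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb{R}}
\def\d{\textup{d}}
\def\1{\mathbf{1}}
\def\E{\mathcal{E}}
\def\N{{\rm N}}
\def\Per{{\rm Per}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
In the Dunkl setting, Li and Wu proved a dimension-free Maz'ya--Shaposhnikova formula for $L^p$ functions, and limit formulas for nonlocal perimeters relative to bounded open sets. We strengthen their results in three ways. First, the formula holds without any integrability assumption, for every ergodic Markov semigroup with an infinite invariant measure, once the $L^p$-norm is replaced by the $L^p$-distance to the constants. Second, in the Dunkl setting we obtain a dimension-free rate of convergence, which is sharp for radially decreasing functions. Third, we characterize the measurable sets $\Omega$, bounded or not, for which the formula for seminorms relative to $\Omega$ is valid. For perimeters, the limit formula and its converse hold for every $\Omega$ of finite measure, with no regularity or symmetry. The characterization appears to be new also for the classical Laplacian.
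\end{abstract}

\section{Introduction and main results}\label{sec-intro}
For $p\in[1,\infty)$ and $s\in(0,1)$, the Gagliardo seminorm of a measurable function $f$ on $\R^n$ is given by
$$[f]_{{\rm W}^{s,p}}^p=\int_{\R^n}\int_{\R^n}\frac{|f(x)-f(y)|^p}{|x-y|^{n+ps}}\,\d y\d x.$$
V. Maz'ya and T. Shaposhnikova \cite{MS} showed that, if $f\in{\rm L}^p(\R^n)$ and this quantity is finite for some $s$, then
\begin{equation}\label{MS}
\lim_{s\to0^+}s[f]_{{\rm W}^{s,p}}^p=\frac2p|\mathbb S^{n-1}|\,\|f\|_{{\rm L}^p}^p.
\end{equation}
Identities of this kind will be called MS formulas. A geometric counterpart of \eqref{MS} concerns the fractional perimeter of a set $E$ relative to a domain $\Omega$, introduced in \cite{CRS}. For bounded regular $\Omega$, S. Dipierro, A. Figalli, G. Palatucci and E. Valdinoci \cite{DFPV} expressed its limit through the mass of $E$ at infinity. M. Caselli and L. Gennaioli \cite{CG} extended this to Riemannian manifolds.

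The dimensional constant in \eqref{MS} disappears when the seminorm is written in terms of the heat semigroup; see \cite{BGT,GT} for Kolmogorov operators and Carnot groups. H. Li and B. Wu \cite{LW} treated the Dunkl heat semigroup $(P_t^\kappa)_{t>0}$, which has a kernel $p_t^\kappa$ with respect to a weighted measure $\mu_\kappa$ (see Section \ref{sec-dunkl}). For measurable $\Omega\subset\R^n$, let $Q_\Omega=(\R^n\times\R^n)\setminus(\Omega^c\times\Omega^c)$ and
$$\N^\kappa_{s,p}(f;\Omega)^p=\int_0^\infty t^{-(1+\frac{ps}2)}\iint_{Q_\Omega}|f(x)-f(y)|^p\,p_t^\kappa(x,y)\,\mu_\kappa(\d y)\mu_\kappa(\d x)\,\d t.$$
The Besov seminorm, the Besov space and the $s$-D-perimeter of \cite{LW} are
\begin{gather*}
\N^\kappa_{s,p}(f)=\N^\kappa_{s,p}(f;\R^n),\qquad {\rm B}^\kappa_{s,p}(\R^n)=\{f\in{\rm L}^p(\mu_\kappa):\ \N^\kappa_{s,p}(f)<\infty\},\\
\Per^\kappa_s(E,\Omega)=\N^\kappa_{2s,1}(\1_E;\Omega).
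\end{gather*}
By \cite[Theorem 1.2]{LW},
\begin{equation}\label{LW}
\lim_{s\to0^+}s\N^\kappa_{s,p}(f)^p=\frac4p\|f\|^p_{{\rm L}^p(\mu_\kappa)},\quad f\in\bigcup_{0<s<1}{\rm B}^\kappa_{s,p}(\R^n).
\end{equation}
The limit of $s\Per_s^\kappa(E,\Omega)$ is computed for bounded open $\Omega$ in \cite[Theorem 1.6]{LW}. A converse is given in \cite[Theorem 1.8]{LW} when, in addition, $\Omega$ is invariant under the reflection group and its boundary satisfies a Minkowski-type condition.

There has been much progress since then. Conditions on the kernel, or on the volume growth, that are necessary and sufficient for an MS formula on $L^p$ functions were found in \cite{DDGP,GYZ}. E. Davoli, A. Fanizza and M. Picerni \cite{DFP} treated functions that do not decay at infinity, for $p=2$ and relative to bounded Lipschitz domains. In such domains, the next term in the expansion of the perimeter was obtained in \cite{DPPP}. The work closest to ours is that of A. Pinamonti \cite{Pin}, which deals with metric-valued maps. For maps in $L^p$, he proves an MS formula for very general kernels, possibly non-symmetric or non-conservative, whose mass escapes from bounded sets. For maps that are only locally in $L^p$, and for bounded $\Omega$, he computes the limit from the distribution of the values of the map at infinity.

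On spaces of infinite measure, these results assume that $f$ is globally $p$-integrable or that $\Omega$ is bounded. The purpose of this paper is to remove the first assumption, to find the exact substitute for the second, and to determine the speed of convergence in \eqref{LW}.

\subsection{Main results}
The first result needs no geometric structure. Let $(X,\mu)$ be a $\sigma$-finite measure space. By a \emph{Markov semigroup} on $(X,\mu)$ we mean a family of probability kernels $P_t(x,\d y)$, $t>0$, jointly measurable in $(t,x)$, such that $P_tP_u=P_{t+u}$ and $\int P_tg\,\d\mu=\int g\,\d\mu$ for all measurable $g\ge0$. It is \emph{ergodic} if every set $B$ with $P_t\1_B=\1_B$ a.e.\ for each $t$ satisfies $\mu(B)=0$ or $\mu(X\setminus B)=0$. For a measurable map $f$ from $X$ to a complete separable metric space $(Y,d_Y)$, put
$$\N_{s,p}(f)^p=\int_0^\infty t^{-(1+\frac{ps}2)}\int_X\int_Xd_Y(f(x),f(y))^p\,P_t(x,\d y)\mu(\d x)\,\d t.$$

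\begin{theorem}\label{thm-MS}
Let $(P_t)_{t>0}$ be an ergodic Markov semigroup on $(X,\mu)$ with $\mu(X)=\infty$, and let $p\in(0,\infty)$. For every measurable $f:X\to Y$ such that $\N_{s_0,p}(f)<\infty$ for some $s_0>0$,
\begin{equation}\label{eq-MS}
\lim_{s\to0^+}s\N_{s,p}(f)^p=\frac4p\inf_{c\in Y}\int_Xd_Y(f,c)^p\,\d\mu\quad\mbox{in }[0,\infty].
\end{equation}
\end{theorem}

\begin{remark}
(1) The Dunkl heat semigroup is ergodic because its kernel is strictly positive. So Theorem \ref{thm-MS} contains \eqref{LW} together with its converse: a measurable function $f$ satisfies $\liminf_{s\to0^+}s\N_{s,p}^\kappa(f)^p<\infty$ if and only if $f-c\in{\rm B}^\kappa_{s,p}(\R^n)$ for some $c\in\R$ and some $s\in(0,1)$.

(2) No symmetry, kernel bound or Liouville property for bounded functions is assumed. The two hypotheses of \cite[Section 2]{Pin}, integrability of the map and escape of mass, are proved here rather than assumed. For scalar functions and the classical heat semigroup we claim no novelty, since \cite{MS} already allows $f$ to lie in a homogeneous Sobolev space.

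(3) Ergodicity is necessary, as one sees by taking the indicator of an invariant set. Formula \eqref{eq-MS} may also fail without conservation of mass, for instance for $e^{-t}P_t$. For $L^p$ maps, that case is covered by \cite{Pin}.
\end{remark}

We return to the Dunkl setting, and denote by $D=n+2\chi$ the homogeneous dimension of $\mu_\kappa$. For $f\in{\rm L}^p(\mu_\kappa)$ and $t,\varepsilon>0$, set
\begin{align*}
{\rm I}_t(f)&=\int_{\R^n}P_t^\kappa(|f-f(x)|^p)(x)\,\mu_\kappa(\d x),\\
\omega_f(\varepsilon)&=\int_{\R^n}|f|^p\min\Big\{1,\ \varepsilon\Big(1+\log^+\frac1{|f|}\Big)\Big\}\,\d\mu_\kappa.
\end{align*}
By dominated convergence, $\omega_f(\varepsilon)\to0$ as $\varepsilon\to0^+$. The second result therefore quantifies \eqref{LW} under its original hypothesis.

\begin{theorem}\label{thm-rate}
Let $p\in[1,\infty)$, $s_0>0$ and $f\in{\rm B}^\kappa_{s_0,p}(\R^n)$ with $\|f\|_{{\rm L}^p(\mu_\kappa)}=1$.
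\begin{itemize}
\item[(a)] For every $s\in(0,s_0]$,
$$\Big|s\N^\kappa_{s,p}(f)^p-\frac4p\Big|\le s\N^\kappa_{s_0,p}(f)^p+p^22^{p+2}\,\omega_f\Big(\frac sD\Big).$$
\item[(b)] If $\int|f|^p\log^+(1/|f|)\,\d\mu_\kappa<\infty$, then
$$\lim_{s\to0^+}\Big[\N^\kappa_{s,p}(f)^p-\frac4{ps}\Big]=\int_0^1{\rm I}_t(f)\,\frac{\d t}t+\int_1^\infty\big({\rm I}_t(f)-2\big)\,\frac{\d t}t,$$
and both integrals converge absolutely.
\item[(c)] If $f$ is a nonnegative, nonincreasing function of $|x|$, then there are constants $c,C>0$ such that
$$\frac4p-s\N^\kappa_{s,p}(f)^p\ge c\,\omega_f(s)-Cs,\quad s\in(0,s_0].$$
For such $f$, the error in \eqref{LW} is $O(s)$ if and only if the condition in (b) holds.
\end{itemize}
\end{theorem}

In the Euclidean case, second-order terms as in (b) are known from the study of the logarithmic Laplacian and of the $0$-fractional perimeter \cite{CW,CDKNP,DNP,DPPP}. An $O(s)$ bound for functions of bounded support appears in \cite[Section 2]{GYZ}. Theorem \ref{thm-rate} adds a bound valid for all $f$, with constants independent of $n$ and $\kappa$, and a matching lower bound.

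We turn to relative seminorms. Let $\mathfrak a_\kappa=D\mu_\kappa(B(0,1))$. For $\sigma>0$, consider the probability measure
$$\lambda_\sigma=\ell_\sigma\mu_\kappa,\qquad\ell_\sigma(y)=\frac{2\sigma}{\mathfrak a_\kappa}|y|^{-(D+2\sigma)}\1_{\{|y|\ge1\}}.$$
The \emph{mass at infinity} of a measurable set $E$ is $\Xi^\kappa_E=\lim_{\sigma\to0^+}\lambda_\sigma(E)$, when the limit exists. By Lemma \ref{lem-q} below, this agrees with the quantity so denoted in \cite{LW}. From now on $\Omega$ is any measurable set with $\mu_\kappa(\Omega)>0$, and we put
$$\theta_\sigma(y)=\sigma\int_1^\infty P_t^\kappa\1_\Omega(y)\,\frac{\d t}{t^{1+\sigma}},\qquad v_\sigma(y)=\frac{\sigma}{(1+|y|)^{D+2\sigma}}.$$

\begin{definition}
The set $\Omega$ is \emph{admissible} if $\Xi_\Omega^\kappa$ exists and there are $\tau\in(0,1]$ and $C>0$ such that
\begin{equation}\label{adm}
\theta_\sigma(y)\le C\big[\Xi^\kappa_\Omega+\theta_\tau(y)+v_\sigma(y)\big],\quad y\in\R^n,\ 0<\sigma<\tau.
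\end{equation}
\end{definition}

Condition \eqref{adm} resembles Muckenhoupt's $A_1$ condition: averages of $\1_\Omega$ over very large scales are controlled by a more localized average. It involves no regularity of $\partial\Omega$. When $\kappa\equiv0$, the function $\theta_\sigma(y)$ is comparable to $\sigma\int_\Omega(1+|x-y|)^{-n-2\sigma}\,\d x$.

Let $\mathcal B_p^\kappa(\Omega)$ be the class of measurable $f:\R^n\to\R$ such that $\N^\kappa_{s,p}(f;\Omega)<\infty$ for all sufficiently small $s>0$. Let $\nu$ be a probability measure on $\R$ with finite $p$-th moment, and let $s_k\to0^+$. Adapting the tail laws of \cite[Section 3]{Pin}, we say that $f$ \emph{has law $\nu$ at infinity along $(s_k)$} if
$$\int\varphi(f)\,\d\lambda_{ps_k/2}\to\int\varphi\,\d\nu$$
for every continuous $\varphi$ with $\varphi(c)=O(1+|c|^p)$. When $\Xi^\kappa_\Omega$ exists, we write
$$J_f(c)=\int_\Omega|f-c|^p\,\d\mu_\kappa+\Xi^\kappa_\Omega\int_{\Omega^c}|f-c|^p\,\d\mu_\kappa,\quad c\in\R,$$
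with the convention $0\cdot\infty=0$.

\begin{theorem}\label{thm-domain}
Let $p\in[1,\infty)$. The following statements hold, with limits taken in $[0,\infty]$.
\begin{itemize}
\item[(a)] If $\Omega$ is admissible and $f\in\mathcal B^\kappa_p(\Omega)$ has law $\nu$ at infinity along $(s_k)$, then
$$\lim_{k\to\infty}s_k\N^\kappa_{s_k,p}(f;\Omega)^p=\frac4p\int_\R J_f(c)\,\nu(\d c).$$
\item[(b)] If $\Omega$ is admissible and $\mu_\kappa(\Omega)=\infty$, then for every $f\in\mathcal B^\kappa_p(\Omega)$,
$$\lim_{s\to0^+}s\N^\kappa_{s,p}(f;\Omega)^p=\frac4p\inf_{c\in\R}J_f(c).$$
When $\Xi^\kappa_\Omega>0$, it suffices that $\N^\kappa_{s_0,p}(f;\Omega)<\infty$ for one $s_0>0$.
\item[(c)] If $\Omega$ is not admissible, then there are $f\in\mathcal B^\kappa_p(\Omega)$ and $s_k\to0^+$ such that $f$ has law $\delta_0$ at infinity along $(s_k)$, but $s_k\N^\kappa_{s_k,p}(f;\Omega)^p$ has no limit.
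\end{itemize}
In particular, a set $\Omega$ of infinite measure is admissible if and only if $\lim_{s\to0^+}s\N^\kappa_{s,p}(f;\Omega)^p$ exists for every $f\in\mathcal B^\kappa_p(\Omega)$.
\end{theorem}

For bounded $\Omega$, part (a) is a Dunkl version of results in \cite{DFP,Pin}, and the second term of $J_f$ is absent. The next proposition shows how to check admissibility. Here $d$ is the distance between orbits of the reflection group; when $\kappa\equiv0$, it may be replaced by the Euclidean distance.

\begin{proposition}\label{prop-ex}
\begin{itemize}
\item[(1)] Bounded sets are admissible, and so are sets with $\Xi^\kappa_\Omega>0$, such as open cones, half-spaces and exterior domains.
\item[(2)] Suppose that $\mu_\kappa(\Omega)=\infty$ and $\sup_yd(y,\Omega)=\infty$. Then $\Omega$ is admissible if and only if $\Xi^\kappa_\Omega$ exists and is positive. In particular, for $\kappa\equiv0$ and $n\ge2$, slabs and infinite cylinders with bounded cross-section are not admissible.
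\item[(3)] For $\kappa\equiv0$ and $0<a<n$, the set $\bigcup_{m\in\mathbb Z^n}B\big(m,\frac12(1+|m|)^{-a/n}\big)$ is admissible. It has infinite measure and zero mass at infinity.
\item[(4)] For $\kappa\equiv0$ and a unit vector $e$, the set $\bigcup_{j\ge1}B(4^je,2^{-j})$ has finite measure and is not admissible.
\end{itemize}
\end{proposition}

For perimeters, in contrast with (4), finite measure is always enough.

\begin{theorem}\label{thm-per}
Let $E\subset\R^n$ be measurable with $\Per^\kappa_{s_0}(E,\Omega)<\infty$ for some $s_0>0$.
\begin{itemize}
\item[(a)] If $\mu_\kappa(\Omega)<\infty$, then, as $s\to0^+$,
$$s\Per^\kappa_s(E,\Omega)=2\big[(1-\lambda_s(E))\mu_\kappa(E\cap\Omega)+\lambda_s(E)\mu_\kappa(E^c\cap\Omega)\big]+o(1).$$
Hence the left-hand side converges if and only if $\mu_\kappa(E\cap\Omega)=\mu_\kappa(E^c\cap\Omega)$ or $\Xi^\kappa_E$ exists.
\item[(b)] If $\Xi^\kappa_\Omega$ exists and is positive, then
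$$\lim_{s\to0^+}s\Per^\kappa_s(E,\Omega)=2\min_{F\in\{E,E^c\}}\big[\mu_\kappa(F\cap\Omega)+\Xi^\kappa_\Omega\,\mu_\kappa(F\cap\Omega^c)\big].$$
The same holds for every admissible $\Omega$ of infinite measure, provided $\Per_s^\kappa(E,\Omega)<\infty$ for all small $s$.
\end{itemize}
\end{theorem}

\begin{remark}
(1) Part (a) contains \cite[Theorems 1.6 and 1.8]{LW}, and shows that openness, boundedness, group invariance and the boundary condition can all be dropped from them. For bounded regular domains and $\kappa\equiv0$, the comparison with the tail mass at finite $s$ is found in \cite{DFPV,DPPP}.

(2) Some condition on $\Omega$ is needed in (b). Take $\kappa\equiv0$, $\Omega=\R\times(-1,0)$ and $E=(0,b)\times(1,\infty)$ with $b>0$. Since the Gaussian kernel factorizes, $\Per^0_s(E,\Omega)$ is $b$ times the one-dimensional perimeter $\Per^0_s((1,\infty),(-1,0))$. So $s\Per^0_s(E,\Omega)\to b$ by (a), whereas the formula in (b) would give $0$.
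\end{remark}

\subsection{Structure of the paper}
Section \ref{sec-pre} collects the facts on the Dunkl heat kernel that we use and derives three lemmas from them. Theorems \ref{thm-MS} and \ref{thm-rate} are proved in Section \ref{sec-MS}, where the main step is Proposition \ref{prop-rigid}. Section \ref{sec-rel} is devoted to Theorems \ref{thm-domain} and \ref{thm-per} and to Proposition \ref{prop-ex}.

\subsection{Notation}
The open Euclidean ball is denoted by $B(x,r)$, and $a_+=\max\{a,0\}$. The notation $A\preceq B$ means that $A\le CB$ for a constant $C$, and $A\sim B$ means that $A\preceq B\preceq A$. Such constants may depend on $p$, $\Omega$ and the Dunkl structure, but not on the points, on $t$, or on $\sigma\in(0,1]$. In the proofs we drop the index $\kappa$ from $\mu_\kappa$, $p_t^\kappa$, $P_t^\kappa$, $\N^\kappa_{s,p}$ and $\Xi^\kappa_\Omega$.

\section{Preparations}\label{sec-pre}
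\subsection{Preliminaries on Dunkl theory}\label{sec-dunkl}
Let $\mathcal R\subset\R^n$ be a root system normalized by $|\alpha|^2=2$, with positive subsystem $\mathcal R_+$, reflections $r_\alpha$ and reflection group $G$. Let $\kappa:\mathcal R\to[0,\infty)$ be $G$-invariant. Set
$$\chi=\sum_{\alpha\in\mathcal R_+}\kappa(\alpha),\qquad\mu_\kappa(\d x)=\prod_{\alpha\in\mathcal R_+}|\langle\alpha,x\rangle|^{2\kappa(\alpha)}\,\d x,\qquad d(x,y)=\min_{g\in G}|x-gy|.$$
The measure $\mu_\kappa$ is doubling and homogeneous of degree $D=n+2\chi$. In polar coordinates,
$$\mathfrak c_\kappa:=\int e^{-|x|^2/2}\,\mu_\kappa(\d x)=\mathfrak a_\kappa2^{D/2-1}\Gamma(D/2).$$
The Dunkl heat semigroup is generated by
$$\Delta_\kappa f(x)=\Delta f(x)+2\sum_{\alpha\in\mathcal R_+}\kappa(\alpha)\Big(\frac{\langle\alpha,\nabla f(x)\rangle}{\langle\alpha,x\rangle}-\frac{f(x)-f(r_\alpha x)}{\langle\alpha,x\rangle^2}\Big).$$
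Its kernel is strictly positive and symmetric, has total mass one, and satisfies the Chapman--Kolmogorov equation \cite{R98}. We need three further known facts.

First, by the explicit formula for the kernel \cite{R98} and R\"osler's positivity theorem \cite{R99} (see also \cite{ADH}), for each $y$ there is a probability measure $m_y$ on the convex hull of the orbit $Gy$ such that
\begin{equation}\label{rep}
p_t(x,y)=\frac1{\mathfrak c_\kappa(2t)^{D/2}}\int e^{-\rho(x,y,\eta)^2/(4t)}\,m_y(\d\eta),
\end{equation}
where $\rho\ge0$ is defined by
$$\rho(x,y,\eta)^2=|x-\eta|^2+|y|^2-|\eta|^2=|x|^2+|y|^2-2\langle x,\eta\rangle.$$
Since $|\eta|\le|y|$, the first expression shows that $\rho$ is $1$-Lipschitz in $x$. The second is affine in $\eta$ and equals $|y|^2$ at $x=0$. Therefore
\begin{equation}\label{rho}
\big|\rho(x,y,\eta)-|y|\big|\le|x|,\qquad\rho(x,y,\eta)\ge d(x,y).
\end{equation}
If $\kappa\equiv0$, then $m_y=\delta_y$ and $\rho=|x-y|$. Note also that $t^{D/2}p_t(x,y)$ is nondecreasing in $t$, by \eqref{rep}.

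Second, $P_t$ acts on polynomials as the terminating series $e^{t\Delta_\kappa}$ \cite{R98,RV}. As $\Delta_\kappa|\cdot-x|^2=2D$, this gives
\begin{equation}\label{moment}
\int|x-y|^2p_t(x,y)\,\mu(\d y)=2Dt.
\end{equation}

Third, the Gaussian lower bound of \cite[Section 4]{ADH} implies that, for some $c>0$,
\begin{equation}\label{lower}
p_t(x,y)\ge\frac c{\mu(B(x,\sqrt t))},\quad|x-y|\le\sqrt t.
\end{equation}

\subsection{Useful tools}
As in \cite{BGT,LW}, we split the time integral at $t=1$. For $\sigma>0$, let
$$A_\sigma=\sigma\int_1^\infty P_t\,\frac{\d t}{t^{1+\sigma}}.$$
This is a probability kernel that preserves $\mu$. In the Dunkl setting it has the symmetric density $q_\sigma(x,y)=\sigma\int_1^\infty p_t(x,y)t^{-1-\sigma}\,\d t$. In the settings of Theorems \ref{thm-MS} and \ref{thm-domain} respectively, put
\begin{align*}
\E_\sigma(f)&=\int_X\int_Xd_Y(f(x),f(y))^p\,A_\sigma(x,\d y)\mu(\d x),\\
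\E_\sigma(f;\Omega)&=\iint_{Q_\Omega}|f(x)-f(y)|^pq_\sigma(x,y)\,\mu(\d y)\mu(\d x).
\end{align*}
Since $t^{-ps/2}\le t^{-ps_0/2}$ for $t\le1$ and $s\le s_0$, we have
\begin{equation}\label{split}
\frac2p\E_{ps/2}(f)\le s\N_{s,p}(f)^p\le\frac2p\E_{ps/2}(f)+s\N_{s_0,p}(f)^p,\quad0<s\le s_0,
\end{equation}
and the same inequalities hold relative to $\Omega$. It is thus enough to study $\E_\sigma$ as $\sigma\to0^+$.

The first lemma is an ultracontractive bound with a universal constant.

\begin{lemma}\label{lem-ultra}
For all $t>0$ and $x,y\in\R^n$, we have $p_t(x,y)\le t^{-D/2}$.
\end{lemma}
\begin{proof}
Let $Z$ be a standard Gaussian vector in $\R^n$. The number $-\mathbb E\log(2Z_1^2)$ is Euler's constant, which is less than $\log2$. By Jensen's inequality,
$$\mathfrak c_\kappa=(2\pi)^{n/2}\,\mathbb E\prod_{\alpha\in\mathcal R_+}|\langle\alpha,Z\rangle|^{2\kappa(\alpha)}\ge\exp\big(\chi\,\mathbb E\log(2Z_1^2)\big)\ge2^{-\chi}\ge2^{-D/2}.$$
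The claim follows from \eqref{rep}.
\end{proof}

\begin{lemma}\label{lem-q}
Let $\sigma\in(0,1]$ and $R>0$.
\begin{itemize}
\item[(i)] We have $\sigma(1+|x|+|y|)^{-D-2\sigma}\preceq q_\sigma(x,y)\preceq\sigma$. Moreover, $q_\sigma(x,y)\le C_Rv_\sigma(y)$ for $|x|\le R$, with $C_R$ independent of $\sigma$.
\item[(ii)] $q_\sigma(x,y)\preceq(1+d(x,y))^{-\sigma}q_{\sigma/2}(x,y)$.
\item[(iii)] $\sup_{|x|\le R}\|q_\sigma(x,\cdot)-\ell_\sigma\|_{{\rm L}^1(\mu)}\to0$ as $\sigma\to0^+$.
\end{itemize}
\end{lemma}
\begin{proof}
Integrating \eqref{rep} in $t$ gives $q_\sigma(x,y)=\int\Psi_\sigma(\rho(x,y,\eta))\,m_y(\d\eta)$, where
\begin{equation}\label{Psi}
\Psi_\sigma(r)=\frac{2\sigma}{\mathfrak a_\kappa}r^{-D-2\sigma}\,\frac{4^\sigma}{\Gamma(D/2)}\int_0^{r^2/4}u^{\frac D2+\sigma-1}e^{-u}\,\d u,
\end{equation}
extended by continuity to $r=0$. Considering $r\le1$ and $r\ge1$ separately, we see that $\Psi_\sigma(r)\sim\sigma(1+r)^{-D-2\sigma}$. Together with \eqref{rho}, this proves (i) and (ii).

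Let $\varepsilon>0$. By \eqref{Psi}, there are $R'\ge1$ and $\sigma'>0$ such that $|\Psi_\sigma(r)-\ell_\sigma(y)|\le\varepsilon\ell_\sigma(y)$ whenever $\sigma\le\sigma'$, $|y|\ge R'$ and $|r-|y||\le R$. On $B(0,R')$, both $q_\sigma(x,\cdot)$ and $\ell_\sigma$ are $\preceq\sigma$. By \eqref{rho}, the norm in (iii) is then at most $\varepsilon+C\sigma\mu(B(0,R'))$ for $\sigma\le\sigma'$, and (iii) follows.
\end{proof}

The last lemma provides the building blocks for the counterexample in Theorem \ref{thm-domain}(c).

\begin{lemma}\label{lem-test}
Let $u_z=p_1(\cdot,z)$. For $x,z\in\R^n$ and $t,\sigma\in(0,1]$,
\begin{itemize}
\item[(i)] $u_z(x)\preceq q_1(x,z)$ and $A_\sigma u_z(x)\sim q_\sigma(x,z)$;
\item[(ii)] $P_t(|u_z-u_z(x)|)(x)\preceq\sqrt t\,q_1(x,z)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The monotonicity of $t^{D/2}p_t$ gives $p_1\preceq p_4\preceq\int_4^8p_t\,t^{-2}\,\d t\le q_1$. Next,
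$$A_\sigma u_z(x)=\sigma\int_1^\infty p_{t+1}(x,z)\,\frac{\d t}{t^{1+\sigma}}.$$
For $t\ge1$ we have $p_{t+1}\ge2^{-D/2}p_t$ and $t^{-1-\sigma}\le4(t+1)^{-1-\sigma}$. So this integral lies between $2^{-D/2}q_\sigma(x,z)$ and $4q_\sigma(x,z)$.

(ii) Since $|b-a|=(b-a)+2(a-b)_+$, the left-hand side equals
$$p_{1+t}(x,z)-p_1(x,z)+2\int\big(u_z(x)-u_z(y)\big)_+\,p_t(x,y)\,\mu(\d y).$$
For $r,\delta\ge0$ and $h\in[1,2]$, we have
$$\big|\partial_h\big(h^{-D/2}e^{-r^2/(4h)}\big)\big|\preceq e^{-r^2/16},\qquad e^{-r^2/4}-e^{-(r+\delta)^2/4}\preceq\delta e^{-r^2/16}.$$
We insert these bounds in \eqref{rep} and use that $\rho(\cdot,z,\eta)$ is $1$-Lipschitz. This yields
$$|p_{1+t}(x,z)-p_1(x,z)|\preceq t\,p_4(x,z),\qquad\big(u_z(x)-u_z(y)\big)_+\preceq|x-y|\,p_4(x,z).$$
Now (ii) follows from \eqref{moment}, the Cauchy--Schwarz inequality and $p_4\preceq q_1$.
\end{proof}

\section{MS-type formula without integrability}\label{sec-MS}
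Until the end of the proof of Theorem \ref{thm-MS}, we work under its assumptions on $(X,\mu)$ and $(P_t)_{t>0}$. The energy $\E_\sigma$ depends only on $d_Y^p$, which is a complete separable metric when $p<1$. In statements about $\E_\sigma$ we may therefore assume that $p\ge1$. A function $h$ is called invariant if $P_th=h$ a.e.\ for each $t>0$.

We start with the $L^1$-Liouville property, which is classical on stochastically complete manifolds; see \cite{Gri}.

\begin{lemma}\label{lem-L1}
If $0\le u\in{\rm L}^1(\mu)$ and $P_tu\le u$ a.e.\ for each $t>0$, then $u=0$ a.e.
\end{lemma}
\begin{proof}
For $a>0$, the function $u_a=\min\{u,a\}$ satisfies $P_tu_a\le u_a$. Both sides have the same finite integral, so $u_a$ is invariant. Hence so is $\1_{\{u>a\}}$, which is the bounded pointwise limit of $j(u_{a+1/j}-u_a)$. Since $\mu(\{u>a\})<\infty=\mu(X)$, ergodicity forces $\mu(\{u>a\})=0$.
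\end{proof}

Given a sequence $\sigma_k\to0^+$, fix a free ultrafilter on $\mathbb N$. For a bounded measurable function $g$, let $Hg$ be the weak* limit of $A_{\sigma_k}g$ in ${\rm L}^\infty(\mu)$ along this ultrafilter. The operator $H$ is linear and positive, and $H1=1$. Part (i) of the next lemma is an abstract form of the observation in \cite{CG} that the mass at infinity is a harmonic function.

\begin{lemma}\label{lem-H}
(i) The function $Hg$ is invariant for every bounded measurable $g$.

(ii) If $\mu(K)<\infty$, then $\int_KA_\sigma\1_K\,\d\mu\to0$ as $\sigma\to0^+$.
\end{lemma}
\begin{proof}
(i) The ${\rm L}^1$-distance between the density $\sigma u^{-1-\sigma}\1_{\{u\ge1\}}$ and its translate by $t$ is $2(1-(1+t)^{-\sigma})$. Therefore
$$\sup|P_tA_\sigma g-A_\sigma g|\le2\sigma t\sup|g|.$$
For $0\le\phi\in{\rm L}^1(\mu)$, the measure $B\mapsto\int\phi P_t\1_B\,\d\mu$ is finite, and it is absolutely continuous because $P_t$ preserves $\mu$. So $P_t$ is weak* continuous on ${\rm L}^\infty(\mu)$, and we may pass to the limit.

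(ii) For every set $B$ of finite measure, $\int_BA_{\sigma_k}\1_K\,\d\mu\le\mu(K)$. Hence $H\1_K$ is integrable, and it vanishes by (i) and Lemma \ref{lem-L1}. Thus $\int_KA_{\sigma_k}\1_K\,\d\mu$ tends to $0$ along the ultrafilter. As the sequence $(\sigma_k)$ is arbitrary, (ii) follows.
\end{proof}

The following proposition is the main step: bounded energies force integrability.

\begin{proposition}\label{prop-rigid}
Let $f:X\to Y$ be measurable with $\liminf_{\sigma\to0^+}\E_\sigma(f)<\infty$. Then $d_Y(f,c)\in{\rm L}^p(\mu)$ for some $c\in Y$.
\end{proposition}
\begin{proof}
Choose $\sigma_k\to0^+$ with $\E_{\sigma_k}(f)\le M<\infty$, and let $H$ be the associated operator.

\textbf{Step I}. Suppose that $Y=\R$. For every nonempty interval $U$,
\begin{equation}\label{key}
\int_X{\rm dist}(f,U)^p\,H\1_{\{f\in U\}}\,\d\mu\le M.
\end{equation}
Indeed, if $\phi$ is integrable and $0\le\phi\le{\rm dist}(f,U)^p$, then $\int\phi\,A_{\sigma_k}\1_{\{f\in U\}}\,\d\mu\le M$. We pass to the limit in $k$ and then take the supremum over $\phi$.

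Let $h_a=H\1_{\{f>a\}}$ for $a\in\R$. These functions are invariant, take values in $[0,1]$, and are nonincreasing in $a$. Let $a<b$. Every real number is at distance at least $(b-a)/2$ from $(b,\infty)$ or from $(-\infty,a]$. So \eqref{key} shows that $u=\min\{h_b,1-h_a\}$ is integrable. As a minimum of invariant functions, it satisfies $P_tu\le u$. By Lemma \ref{lem-L1},
\begin{equation}\label{zero-one}
\min\{h_b,1-h_a\}=0\quad\mbox{a.e.},\quad a<b.
\end{equation}

Let $g_a$ be the increasing limit of $h_{a+1/j}$ as $j\to\infty$; it is invariant. By \eqref{zero-one}, $h_{a+1/(j+1)}=1$ a.e.\ on $\{h_{a+1/j}>0\}$, so $g_a$ takes only the values $0$ and $1$. By ergodicity, $g_a$ is a.e.\ constant. Moreover, $g_b\le h_b\le g_a\le h_a$ for $a<b$. Setting $c=\sup\{a:g_a=1\}\in[-\infty,\infty]$, we conclude that $h_a=1$ for $a<c$ and $h_a=0$ for $a>c$.

If $c=\infty$, then \eqref{key} with $U=(a,\infty)$ gives $\int(a-f)_+^p\,\d\mu\le M$ for all $a$, which is impossible. The case $c=-\infty$ is excluded in the same way. Hence $c\in\R$, and \eqref{key} with $U=(c-\varepsilon,c+\varepsilon]$ gives $\int(|f-c|-\varepsilon)_+^p\,\d\mu\le M$. Letting $\varepsilon\to0^+$, we obtain $f-c\in{\rm L}^p(\mu)$.

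\textbf{Step II}. For general $Y$ and $z\in Y$, Step I applies to $d_Y(f,z)$, whose energies are at most those of $f$. It gives a number $\gamma(z)$ with $d_Y(f,z)-\gamma(z)\in{\rm L}^p(\mu)$. For each $\varepsilon>0$, the function $d_Y(f,z)$ is then within $\varepsilon$ of $\gamma(z)$ outside a set of finite measure. Since $\mu(X)=\infty$, the triangle inequality yields
$$|\gamma(z)-\gamma(z')|\le d_Y(z,z')\le\gamma(z)+\gamma(z'),\quad z,z'\in Y.$$
In particular $\gamma\ge0$. If $\inf\gamma=0$, then a minimizing sequence is Cauchy, its limit $c$ satisfies $\gamma(c)=0$, and we are done.

Suppose instead that $\inf\gamma=3\delta>0$. Take a dense sequence $(z_i)$ in $Y$, and let
$$K_m=\Big\{\min_{i\le m}d_Y(f,z_i)<\delta\Big\},\qquad K_m'=\Big\{\min_{i\le m}d_Y(f,z_i)<2\delta\Big\}.$$
By Chebyshev's inequality, $\mu(K_m')<\infty$. We have $d_Y(f(x),f(y))\ge\delta$ for $x\in K_m$ and $y\notin K_m'$. So, by Lemma \ref{lem-H}(ii),
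$$M\ge\delta^p\int_{K_m}\big(1-A_{\sigma_k}\1_{K_m'}\big)\,\d\mu\longrightarrow\delta^p\mu(K_m),\quad k\to\infty.$$
This is a contradiction, because $K_m$ increases to $X$ and $\mu(X)=\infty$.
\end{proof}

For integrable maps we use the ${\rm L}^p$-approximation argument of \cite{LW}, in the metric form given in \cite[Section 2]{Pin}.

\begin{proposition}\label{prop-Lp}
If $\phi=d_Y(f,c)\in{\rm L}^p(\mu)$ for some $c\in Y$, then $\E_\sigma(f)\to2\int\phi^p\,\d\mu$ as $\sigma\to0^+$.
\end{proposition}
\begin{proof}
The set $K=\{1/m<\phi<m\}$ has finite measure. Let $f_m=f$ on $K$ and $f_m=c$ elsewhere, and let $\phi_m=\phi\1_K$. The difference $d_Y(f_m(x),f_m(y))^p-\phi_m(x)^p-\phi_m(y)^p$ is bounded and vanishes outside $K\times K$. By Lemma \ref{lem-H}(ii), $\E_\sigma(f_m)\to2\int\phi_m^p\,\d\mu$. Minkowski's inequality gives
$$|\E_\sigma(f)^{1/p}-\E_\sigma(f_m)^{1/p}|\le2\|\phi-\phi_m\|_{{\rm L}^p(\mu)},$$
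uniformly in $\sigma$. It remains to let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-MS}]
Since $\mu(X)=\infty$, the integral in \eqref{eq-MS} is finite for at most one $c$. If there is such a point, we apply Proposition \ref{prop-Lp}. If there is none, then $\E_\sigma(f)\to\infty$ by Proposition \ref{prop-rigid}. In both cases \eqref{eq-MS} follows from \eqref{split}.
\end{proof}

The rest of the paper takes place in the Dunkl setting.

\begin{proof}[Proof of Theorem \ref{thm-rate}]
Write $\sigma=ps/2$ and $\beta=D/(2p)$. By symmetry and conservation of mass,
\begin{equation}\label{defect}
2-{\rm I}_t(f)=\iint\big(|f(x)|^p+|f(y)|^p-|f(x)-f(y)|^p\big)p_t(x,y)\,\mu(\d y)\mu(\d x).
\end{equation}

(a) For $|a|\ge|b|$, the mean value theorem gives $\big||a|^p+|b|^p-|a-b|^p\big|\le p2^p|a|^{p-1}|b|$. By Jensen's inequality and Lemma \ref{lem-ultra}, $P_t|f|\le(P_t|f|^p)^{1/p}\le t^{-\beta}$. Hence
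\begin{equation}\label{defect-upper}
\begin{split}
|2-{\rm I}_t(f)|&\le p2^{p+1}\iint|f(x)|^{p-1}\min\{|f(x)|,|f(y)|\}\,p_t(x,y)\,\mu(\d y)\mu(\d x)\\
&\le p2^{p+1}\int|f|^{p-1}\min\{|f|,t^{-\beta}\}\,\d\mu.
\end{split}
\end{equation}
For $a>0$, a direct computation gives
\begin{equation}\label{log}
\int_1^\infty\min\{a,t^{-\beta}\}\,\frac{\d t}t\le\frac a\beta\Big(1+\log^+\frac1a\Big),
\end{equation}
while $\sigma\int_1^\infty\min\{a,t^{-\beta}\}t^{-1-\sigma}\,\d t\le a$. Since $\sigma/\beta=p^2s/D$, we obtain
$$|\E_\sigma(f)-2|\le p2^{p+1}\omega_f(\sigma/\beta)\le p^32^{p+1}\omega_f(s/D).$$
Combined with \eqref{split}, this proves (a).

(b) We have
$$\N_{s,p}(f)^p-\frac4{ps}=\int_0^1{\rm I}_t(f)\,\frac{\d t}{t^{1+\sigma}}+\int_1^\infty\big({\rm I}_t(f)-2\big)\,\frac{\d t}{t^{1+\sigma}}.$$
Dominated convergence applies to the first integral because $\N_{s_0,p}(f)<\infty$, and to the second by \eqref{defect-upper} and \eqref{log}.

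(c) If $\sqrt t\le|x|$, then $B(0,|x|)\cap B(x,\sqrt t)$ contains a ball of radius $\sqrt t/2$. By \eqref{lower} and doubling, $P_t\1_{B(0,|x|)}(x)\ge c_1>0$ for such $t$ and $x$. The bracket in \eqref{defect} is at least $\min\{f(x),f(y)\}^p$, which equals $f(x)^p$ when $|y|<|x|$. So $2-{\rm I}_t(f)\ge c_1\int_{\{|x|\ge\sqrt t\}}f^p\,\d\mu$. Integrating in $t$ and using $2\sigma\ge s$, we get
\begin{equation}\label{defect-lower}
\begin{split}
2-\E_\sigma(f)&\ge c_1\int f(x)^p\big(1-|x|^{-2\sigma}\big)_+\,\mu(\d x)\\
&\ge\frac{c_1}2\int f(x)^p\min\{1,s\log^+|x|\}\,\mu(\d x).
\end{split}
\end{equation}
The function $g(x)=(2+|x|)^{-D-1}$ is integrable. Where $f^p\ge g^2$, we have $\log^+(1/f)\preceq1+\log^+|x|$. Elsewhere, $f^p\log^+(1/f)\le2f^{p/2}\le2g$. Therefore
$$\omega_f(s)\preceq s+\int f(x)^p\min\{1,s\log^+|x|\}\,\mu(\d x),$$
and the inequality in (c) follows from \eqref{defect-lower} and \eqref{split}. Finally, $\omega_f(s)/s$ increases to $1+\int f^p\log^+(1/f)\,\d\mu$ as $s\to0^+$. With (b), this gives the last assertion.
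\end{proof}

\begin{remark}
Every rate $s^a$ with $0<a<1$ occurs. Let $F=f^p$ be the normalized multiple of $(2+|x|)^{-D}\log^{-1-a}(2+|x|)$. Since $\log F$ is Lipschitz, $(F(x)-F(y))_+\preceq F(x)|x-y|$. As $|f(x)-f(y)|^p\le|F(x)-F(y)|$, symmetry and \eqref{moment} give ${\rm I}_t(f)\preceq\sqrt t$. Thus $f\in{\rm B}^\kappa_{s_0,p}(\R^n)$ for $s_0<1/p$. In polar coordinates, $\omega_f(s)\sim\int_1^\infty u^{-1-a}\min\{1,su\}\,\d u\sim s^a$ for small $s$, with constants depending on $a$.
\end{remark}

\section{Asymptotic behaviors of relative seminorms and perimeters}\label{sec-rel}
Throughout this section $p\ge1$, so that $\E_\sigma(\cdot\,;\Omega)^{1/p}$ satisfies the triangle inequality. Note that $\theta_\sigma=A_\sigma\1_\Omega\le1$. The symmetry of $q_\sigma$ and the inequality $|a+b|^p\le2^{p-1}(|a|^p+|b|^p)$ give
\begin{align}
\E_\sigma(f;\Omega)&\le2^p\Big(\int_\Omega|f|^p\,\d\mu+\int_{\Omega^c}|f|^p\theta_\sigma\,\d\mu\Big),\label{up}\\
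\int_{\R^n}|f|^p\theta_\sigma\,\d\mu&=\int_\Omega A_\sigma|f|^p\,\d\mu\le2^{p-1}\Big(\E_\sigma(f;\Omega)+\int_\Omega|f|^p\,\d\mu\Big).\label{down}
\end{align}
Directly from the definition,
\begin{equation}\label{mono}
\theta_\sigma\le\frac\sigma\tau\,\theta_\tau,\quad\tau\le\sigma.
\end{equation}
Hence, if \eqref{adm} holds for some $\tau$, it holds for every smaller $\tau$ with another constant. The lower bound in Lemma \ref{lem-q}(i) gives, for $\sigma\in(0,1]$,
\begin{equation}\label{theta-lower}
v_\sigma\preceq\theta_\sigma\ \mbox{ on }\R^n,\qquad\theta_\sigma(y)\ge c_0\,\mu(\Omega\cap B(0,R))\,v_\sigma(y)\ \mbox{ for }|y|\ge R,
\end{equation}
where $c_0>0$ does not depend on $R$. In particular, for fixed $\tau$, the function $\theta_\tau$ is bounded away from zero on bounded sets.

We begin with two cases in which admissibility plays no role.

\begin{lemma}\label{lem-basic}
The following relations hold as $\sigma\to0^+$.
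\begin{itemize}
\item[(1)] If $f\in{\rm L}^p(\mu)$, then
$$\E_\sigma(f;\Omega)=2\int_\Omega|f|^p\,\d\mu+2\lambda_\sigma(\Omega)\int_{\Omega^c}|f|^p\,\d\mu+o(1).$$
\item[(2)] If $\mu(\Omega)<\infty$ and $f$ is bounded, then
$$\E_\sigma(f;\Omega)=2\int_\Omega\int_{\R^n}|f(x)-f(y)|^p\,\lambda_\sigma(\d y)\mu(\d x)+o(1).$$
\end{itemize}
\end{lemma}
\begin{proof}
(1) Suppose first that $f$ is bounded and vanishes outside a ball $K$. Then $|f(x)-f(y)|^p=|f(x)|^p+|f(y)|^p$ outside $K\times K$. Since $q_\sigma\preceq\sigma$,
$$\E_\sigma(f;\Omega)=2\int_\Omega|f|^p\,\d\mu+2\int_{\Omega^c}|f|^p\theta_\sigma\,\d\mu+O(\sigma).$$
By Lemma \ref{lem-q}(iii), $\theta_\sigma-\lambda_\sigma(\Omega)\to0$ uniformly on $K$, which proves (1) for such $f$. The general case follows by density. Indeed, the $p$-th roots of $\E_\sigma(f;\Omega)$ and of the main term in (1) are seminorms bounded by $2\|f\|_{{\rm L}^p(\mu)}$.

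(2) Write $\iint_{Q_\Omega}=2\int_\Omega\int_{\R^n}-\int_\Omega\int_\Omega$. The last integral is $O(\sigma)$. In the first, replacing $q_\sigma(x,\cdot)$ by $\ell_\sigma$ causes an error of at most a constant times $\int_\Omega\|q_\sigma(x,\cdot)-\ell_\sigma\|_{{\rm L}^1(\mu)}\,\mu(\d x)$. This tends to $0$ by Lemma \ref{lem-q}(iii) and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-domain}(a) and (b)]
By \eqref{split}, it suffices to compute the limits of $\E_\sigma(f;\Omega)$. We proceed in three parts.

\underline{\textsc{Part I}}. Let $\mu(\Omega)=\infty$. Then $f-c\in{\rm L}^p(\Omega,\mu)$ for at most one $c\in\R$. Suppose that $\E_{\sigma_k}(f;\Omega)\le M<\infty$ for some $\sigma_k\to0^+$. We claim that $J_f(c)<\infty$ for some $c$, and that the images of $\lambda_{\sigma_k}$ under $f$ converge weakly to $\delta_c$ along a subsequence.

After passing to a subsequence, the images under $f$ of $\lambda_{\sigma_k}$ and of $\1_\Omega\lambda_{\sigma_k}$ converge weakly on the compact space $[-\infty,\infty]$. Call the limits $\bar\nu$ and $\nu'$. Then $\bar\nu$ is a probability measure, $\nu'\le\bar\nu$, and $\nu'$ has mass $\Xi_\Omega$. For $x\in\R^n$ and $L>0$, Lemma \ref{lem-q}(iii) gives
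$$\int_{\R^n}\min\{L,|f(x)-f(y)|^p\}\,q_{\sigma_k}(x,y)\,\mu(\d y)\longrightarrow\int\min\{L,|f(x)-c|^p\}\,\bar\nu(\d c).$$
The same holds with $\Omega$ and $\nu'$ in place of $\R^n$ and $\bar\nu$. Now $Q_\Omega$ is the disjoint union of $\Omega\times\R^n$ and $\Omega^c\times\Omega$. Applying Fatou's lemma in $x$ and letting $L\to\infty$, we find
$$\int\Big(\int_\Omega|f-c|^p\,\d\mu\Big)\bar\nu(\d c)+\int\Big(\int_{\Omega^c}|f-c|^p\,\d\mu\Big)\nu'(\d c)\le M.$$
The first inner integral is infinite except for at most one $c$, which must be real. Hence $\bar\nu=\delta_c$, then $\nu'=\Xi_\Omega\delta_c$, and $J_f(c)\le M$. This proves the claim.

\underline{\textsc{Part II}}. Let $\Omega$ be admissible with $\mu(\Omega)=\infty$. If $J_f\equiv\infty$, then $\E_\sigma(f;\Omega)\to\infty$ by Part I, and both (a) and (b) hold. Otherwise, after subtracting a constant, we may assume that $J_f(0)<\infty$, so that $\inf J_f=J_f(0)$. We show that
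\begin{equation}\label{goal}
\lim_{\sigma\to0^+}\E_\sigma(f;\Omega)=2J_f(0).
\end{equation}

If $\Xi_\Omega>0$, then $f\in{\rm L}^p(\mu)$, and \eqref{goal} is Lemma \ref{lem-basic}(1). In this case the finiteness of the seminorm is used only in \eqref{split}, for a single $s_0$.

Suppose that $\Xi_\Omega=0$. Since $f\in\mathcal B_p^\kappa(\Omega)$, we may fix $\tau$ in \eqref{adm} so small that $\E_\tau(f;\Omega)<\infty$. By \eqref{down}, $f$ belongs to ${\rm L}^p(\pi)$, where $\pi=(\1_\Omega+\theta_\tau)\mu$. As $\mu(\Omega)=\infty$, \eqref{theta-lower} provides $R$ such that the term $Cv_\sigma(y)$ in \eqref{adm} is at most $\theta_\sigma(y)/2$ for $|y|\ge R$ and all $\sigma<\tau$. On $B(0,R)$ we have $\theta_\sigma\le1\preceq\theta_\tau$. Thus
\begin{equation}\label{A1}
\theta_\sigma\preceq\theta_\tau\quad\mbox{on }\R^n,\quad0<\sigma<\tau.
\end{equation}
By \eqref{up}, it follows that $\E_\sigma(g;\Omega)\preceq\|g\|^p_{{\rm L}^p(\pi)}$ for all $g$ and all $\sigma<\tau$. The functions $f_m=f\1_{B(0,m)\cap\{|f|\le m\}}$ converge to $f$ in ${\rm L}^p(\pi)$, and each satisfies \eqref{goal} by Lemma \ref{lem-basic}(1). The triangle inequality then gives \eqref{goal} for $f$.

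This proves (b). If $f$ also has law $\nu$ at infinity along $(s_k)$, then \eqref{goal} and Part I show that $\nu=\delta_0$. So (a) holds when $\mu(\Omega)=\infty$.

\underline{\textsc{Part III}}. Let $\Omega$ be admissible with $\mu(\Omega)<\infty$. Then $\Xi_\Omega=0$, because $\ell_\sigma\preceq\sigma$. Put $\sigma_k=ps_k/2$ and $T_Lc=\max\{-L,\min\{c,L\}\}$. By Lemma \ref{lem-basic}(2) and dominated convergence,
$$\lim_{k\to\infty}\E_{\sigma_k}(T_Lf;\Omega)=2\int_\Omega\int_\R|T_Lf(x)-T_Lc|^p\,\nu(\d c)\mu(\d x).$$
The right-hand side increases to $2\int J_f\,\d\nu$ as $L\to\infty$. Since $\E_\sigma(f;\Omega)\ge\E_\sigma(T_Lf;\Omega)$, we are done if $\int J_f\,\d\nu=\infty$.

Otherwise $f\in{\rm L}^p(\Omega,\mu)$. Choosing $\tau$ and $\pi$ as in Part II, we again have $f\in{\rm L}^p(\pi)$. Considering $|y|\ge1$ and $|y|<1$ separately shows that $v_\sigma\preceq\ell_\sigma+\theta_\tau$. Hence \eqref{adm} and \eqref{up} give
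$$\limsup_{k\to\infty}\E_{\sigma_k}(f-T_Lf;\Omega)\preceq\int(|f|-L)_+^p\,\d\pi+\int_\R(|c|-L)_+^p\,\nu(\d c),$$
with a constant independent of $L$. The right-hand side tends to $0$ as $L\to\infty$, and the triangle inequality completes the proof of (a).
\end{proof}

The necessity of \eqref{adm} is proved by a gliding hump construction.

\begin{proof}[Proof of Theorem \ref{thm-domain}(c)]
\textbf{Step I}. Consider finitely or countably many points $z_j\in\R^n$ and numbers $a_j>0$ such that
$$\Theta(\sigma):=\sum_ja_j\theta_\sigma(z_j)<\infty,\quad\sigma\in(0,1].$$
Let $F=\sum_ja_ju_{z_j}$. We use Lemma \ref{lem-test}(i), together with $\ell_\sigma\preceq v_\sigma\sim q_\sigma(0,\cdot)$, to obtain
\begin{equation}\label{F}
\int_\Omega F\,\d\mu\preceq\Theta(1),\qquad\int F\theta_\sigma\,\d\mu\sim\Theta(\sigma),\qquad\int F\,\d\lambda_\sigma\preceq\sum_ja_jv_\sigma(z_j).
\end{equation}
In particular $F<\infty$ a.e. Put $f=F^{1/p}$, redefined as $0$ where $F=\infty$. By \eqref{up}, $\E_\sigma(f;\Omega)<\infty$ for all $\sigma\in(0,1]$. Since $|f(x)-f(y)|^p\le|F(x)-F(y)|$ a.e., Lemma \ref{lem-test}(ii) gives
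$$\iint_{Q_\Omega}|f(x)-f(y)|^pp_t(x,y)\,\mu(\d y)\mu(\d x)\preceq\sqrt t\,\Theta(1),\quad t\le1.$$
So $\N_{s,p}(f;\Omega)<\infty$ for all $s<1/p$, and $f\in\mathcal B^\kappa_p(\Omega)$.

The function $f$ has law $\delta_0$ at infinity along $(s_k)$ whenever $\int F\,\d\lambda_{ps_k/2}\to0$. Indeed, each test function satisfies $|\varphi(c)-\varphi(0)|\le\varepsilon+C_\varepsilon|c|^p$ for every $\varepsilon>0$. In view of \eqref{split}, it remains to choose $(a_j,z_j)$ and a sequence of values of $\sigma$ tending to $0$ along which $\int F\,\d\lambda_\sigma\to0$, while $\E_\sigma(f;\Omega)$ has no limit.

\textbf{Step II}. Suppose that $\Xi_\Omega$ does not exist, so that $\mu(\Omega^c)>0$. Take $F=u_0$, which is positive and integrable. Then $\int F\,\d\lambda_\sigma\preceq\sigma$. By Lemma \ref{lem-basic}(1), any sequence along which $\lambda_\sigma(\Omega)$ does not converge has the required properties.

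\textbf{Step III}. Suppose that $\Xi_\Omega$ exists and that \eqref{adm} fails for all $\tau$ and $C$. Since $\theta_\sigma\le1$, we must have $\Xi_\Omega=0$. By Lemma \ref{lem-q}(iii), $\theta_\sigma(z)\to0$ for each $z$ as $\sigma\to0^+$.

Set $\sigma_0=1$. We choose $\tau_j,\sigma_j,z_j,a_j$ for $j\ge1$ by induction. First take $0<\tau_j<\min\{\sigma_{j-1},1/j\}$ so small that
\begin{equation}\label{past}
\sum_{i<j}a_i\theta_\sigma(z_i)\le\frac1j,\quad0<\sigma\le\tau_j.
\end{equation}
Since \eqref{adm} fails, there are $\sigma_j\in(0,\tau_j)$ and $z_j\in\R^n$ with
$$\theta_{\sigma_j}(z_j)>\frac{j2^j}{\tau_j}\big[\theta_{\tau_j}(z_j)+v_{\sigma_j}(z_j)\big].$$
Let $a_j=j/\theta_{\sigma_j}(z_j)$. Then, using \eqref{mono},
\begin{equation}\label{future}
a_jv_{\sigma_j}(z_j)\le2^{-j},\qquad a_j\theta_\sigma(z_j)\le2^{-j}\quad\mbox{for }\tau_j\le\sigma\le1.
\end{equation}

By \eqref{future}, $\Theta(\sigma)<\infty$ for every $\sigma\in(0,1]$, so Step I applies. From \eqref{past} and \eqref{future},
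$$\Theta(\tau_j)\le\frac1j+2^{1-j},\qquad\sum_{i\ne j}a_i\theta_{\sigma_j}(z_i)\le\frac1j+2^{-j},\qquad\Theta(\sigma_j)\ge j.$$
Recall that $v_\sigma\preceq\theta_\sigma$ and that $a_jv_{\sigma_j}(z_j)\le2^{-j}$. The first two bounds and \eqref{F} therefore show that $\int F\,\d\lambda_\sigma\to0$ along the sequence $\tau_1,\sigma_1,\tau_2,\sigma_2,\dots$. On the other hand, $\E_{\tau_j}(f;\Omega)$ stays bounded by \eqref{up} and \eqref{F}, whereas $\E_{\sigma_j}(f;\Omega)\to\infty$ by \eqref{down} and \eqref{F}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-per}]
Take $p=1$ and $f=\1_E$. By \eqref{split}, $s\Per^\kappa_s(E,\Omega)=\E_s(\1_E;\Omega)+O(s)$, so (a) is Lemma \ref{lem-basic}(2). In (b), the set $\Omega$ is admissible and has infinite measure, and $J_{\1_E}(c)=\infty$ for $c\notin\{0,1\}$. The formula is then Theorem \ref{thm-domain}(b), with $2s$ in place of $s$.
\end{proof}

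\begin{proof}[Proof of Proposition \ref{prop-ex}]
(1) If $\Omega$ is bounded, then $\Xi_\Omega=0$, and $\theta_\sigma\preceq v_\sigma$ by Lemma \ref{lem-q}(i). If $\Xi_\Omega>0$, then \eqref{adm} follows from $\theta_\sigma\le1$.

(2) Suppose that $\Omega$ is admissible and $\Xi_\Omega=0$. By \eqref{A1} and Lemma \ref{lem-q}(ii),
$$0<\theta_{\tau/2}(y)\preceq\theta_\tau(y)\preceq(1+d(y,\Omega))^{-\tau}\theta_{\tau/2}(y).$$
So $d(\cdot,\Omega)$ is bounded, contrary to the assumption.

(3) The measure of $\Omega$ is infinite because $a<n$. Since $q_\sigma(x,y)=\Psi_\sigma(|x-y|)$,
$$\theta_\sigma(y)\sim\sigma\sum_{m\in\mathbb Z^n}(1+|m|)^{-a}(1+|m-y|)^{-n-2\sigma}.$$
In particular $\theta_\sigma(0)\preceq\sigma$, so $\Xi_\Omega=0$. The terms with $|m|\ge|y|/2$ contribute $\preceq(1+|y|)^{-a}$. The others contribute $\preceq(1+|y|)^{-n}(1+|y|)^{n-a}$. The lattice point nearest to $y$ shows that $(1+|y|)^{-a}\preceq\theta_1(y)$. Hence \eqref{adm} holds with $\tau=1$.

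(4) Let $b_j\sim2^{-jn}$ be the volume of the $j$-th ball. Fix $r>0$ and let $y_j=(4^j+r)e$. As $j\to\infty$, both $v_\sigma(y_j)$ and the contribution of the other balls to $\theta_\sigma(y_j)$ are $O(4^{-jn})=o(b_j)$. Thus $\theta_\sigma(y_j)/b_j\to\Psi_\sigma(r)$. Condition \eqref{adm} would then give $\Psi_{\tau/2}(r)\le C\Psi_\tau(r)$ for all $r>0$, which is false for large $r$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADH}
J.-P. Anker, J. Dziuba\'nski, A. Hejna: Harmonic functions, conjugate harmonic functions and the Hardy space $H^1$ in the rational Dunkl setting. J. Fourier Anal. Appl. 25 (2019), 2356--2418.

\bibitem{BGT}
F. Buseghin, N. Garofalo, G. Tralli: On the limiting behaviour of some nonlocal seminorms: a new phenomenon. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 23 (2022), 837--875.

\bibitem{CRS}
L. Caffarelli, J.-M. Roquejoffre, O. Savin: Nonlocal minimal surfaces. Comm. Pure Appl. Math. 63 (2010), 1111--1144.

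\bibitem{CG}
M. Caselli, L. Gennaioli: Asymptotics as $s\to0^+$ of the fractional perimeter on Riemannian manifolds. Preprint (2023), arXiv:2306.11590.

\bibitem{CW}
H. Chen, T. Weth: The Dirichlet problem for the logarithmic Laplacian. Comm. Partial Differential Equations 44 (2019), 1100--1139.

\bibitem{CDKNP}
V. Crismale, L. De Luca, A. Kubin, A. Ninno, M. Ponsiglione: The variational approach to $s$-fractional heat flows and the limit cases $s\to0^+$ and $s\to1^-$. J. Funct. Anal. 284 (2023), Paper No. 109851.

\bibitem{DDGP}
E. Davoli, G. Di Fratta, R. Giorgio, A. Pinamonti: Necessary and sufficient conditions for the Maz'ya--Shaposhnikova formula in (fractional) Sobolev spaces. Preprint (2025), arXiv:2509.23226.

\bibitem{DFP}
E. Davoli, A. Fanizza, M. Picerni: Closing the gap: Maz'ya--Shaposhnikova and asymptotics of fractional perimeters. Preprint (2026), arXiv:2605.03955.

\bibitem{DNP}
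L. De Luca, M. Novaga, M. Ponsiglione: The $0$-fractional perimeter between fractional perimeters and Riesz potentials. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 22 (2021), 1559--1596.

\bibitem{DPPP}
L. De Luca, G. Palatucci, M. Piccinini, M. Ponsiglione: Asymptotics of fractional perimeters and first-order selection of minimizers with prescribed exterior datum. Preprint (2026), arXiv:2611.36066.

\bibitem{DFPV}
S. Dipierro, A. Figalli, G. Palatucci, E. Valdinoci: Asymptotics of the $s$-perimeter as $s\searrow0$. Discrete Contin. Dyn. Syst. 33 (2013), 2777--2790.

\bibitem{GYZ}
J. Gao, Z. Yu, J. Zhang: A geometric characterization of the Maz'ya--Shaposhnikova limit on metric measure spaces. Preprint (2026), arXiv:2609.26666.

\bibitem{GT}
N. Garofalo, G. Tralli: A universal heat semigroup characterisation of Sobolev and BV spaces in Carnot groups. Int. Math. Res. Not. IMRN (2024), no. 8, 6731--6758.

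\bibitem{Gri}
A. Grigor'yan: Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds. Bull. Amer. Math. Soc. 36 (1999), 135--249.

\bibitem{LW}
H. Li, B. Wu: On limit formulas for Besov seminorms and nonlocal perimeters in the Dunkl setting. Preprint (2025), arXiv:2503.20809.

\bibitem{MS}
V. Maz'ya, T. Shaposhnikova: On the Bourgain, Brezis, and Mironescu theorem concerning limiting embeddings of fractional Sobolev spaces. J. Funct. Anal. 195 (2002), 230--238; erratum, 201 (2003), 298--300.

\bibitem{Pin}
A. Pinamonti: Decoupling and tail laws for small-order metric-valued nonlocal energies: a structural view of the Maz'ya--Shaposhnikova formula. Preprint (2026), arXiv:2610.01958.

\bibitem{R98}
M. R\"osler: Generalized Hermite polynomials and the heat equation for Dunkl operators. Comm. Math. Phys. 192 (1998), 519--542.

\bibitem{R99}
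M. R\"osler: Positivity of Dunkl's intertwining operator. Duke Math. J. 98 (1999), 445--463.

\bibitem{RV}
M. R\"osler, M. Voit: Markov processes related with Dunkl operators. Adv. in Appl. Math. 21 (1998), 575--643.
\end{thebibliography}
\end{document}
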